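\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\mathscr{A}}
\newcommand{\HH}{\mathscr{H}}

\begin{document}

\title[Nonvanishing Contact Homology for the $m(10_{161})$]{A Short Proof of
Nonvanishing Contact Homology for a Nonmaximal Legendrian Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shonkwiler and Vela-Vick proved that a Legendrian $m(10_{161})$ with nonmaximal
Thurston--Bennequin invariant has nonzero contact homology and characteristic
algebra. We give a short proof which can be checked by hand from the braid word
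and does not require the full differential.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A Legendrian knot can fail to destabilize even though its Thurston--Bennequin
invariant is not maximal. Etnyre and Honda \cite{EH} discovered this for a cable
of the trefoil, and Chongchitmate and Ng \cite{CN} found examples with ten
crossings, among them a Legendrian $m(10_{161})$ whose Thurston--Bennequin
invariant is one less than the maximum.

One obstruction to destabilization is the contact homology of Chekanov \cite{Ch}
and Eliashberg \cite{El}. This is the homology of a differential algebra
$(\Alg,\partial)$ over $\Z/2$, and it is zero for every stabilized knot. So is
Ng's \emph{characteristic algebra} \cite{Ng}, the quotient of $\Alg$ by the
two-sided ideal generated by the image of $\partial$. Shonkwiler and Vela-Vick
showed that these invariants can survive below the maximal Thurston--Bennequin
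invariant.

\begin{theorem}[{\cite[Theorem 1]{SV}}]\label{thm:main}
Let $L$ be the nondestabilizable Legendrian $m(10_{161})$ of Chongchitmate and
Ng. Then neither the contact homology nor the characteristic algebra of $L$ is
zero.
\end{theorem}

The proof in \cite{SV} has four stages. It computes the differentials of all
forty generators, divides the characteristic algebra by an ideal with
twenty-eight generators, changes the presentation of the quotient by means of
fourteen derivations, and finally lets the result act on a vector space
$\HH\cong\HH\oplus\HH$.

We keep the idea of acting on such a space and dispense with the first three
stages. We assign explicit operators to nine crossings and zero to every other
generator. One pass across the diagram, with a row operation and a column
operation at each of the nine crossings, shows that this assignment kills the
differential. The whole computation is Table~\ref{tab:sweep}, and the only input
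from \cite{SV} is the braid word that specifies $L$.

The representation differs from the one in \cite{SV}. The new point is to place
operators $u,v$ on the two crossings of a clasp so that $1+uv$ and $1+vu$ are
themselves the two inclusions of $\HH$ into $\HH\oplus\HH\cong\HH$. The same
splitting of $\HH$ then serves at both ends of the diagram, and there are no
relations left to solve.

The tools have earlier sources. The relations expressing
$\HH\cong\HH\oplus\HH$ are Leavitt's \cite{Le}. Sivek \cite{Si2} adapted the
method of \cite{SV} to an $m(10_{132})$, using doubling and shift operators, and
verified representations for torus knots by ignoring disks with a corner sent to
zero. Doubling and shift operators indexed by $\Z$ are familiar from the $2$-adic
ring $C^*$-algebra \cite{LL}. The half-disks we count are those of \cite{Si1},
and the rule for updating their count is familiar from Morse complex sequences
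\cite{HR}. We prove the form of it that we need.

\begin{remark}
An infinite-dimensional space cannot be avoided, since the characteristic algebra
of $L$ has no nonzero finite-dimensional representation \cite[Section 3]{Si2}.
Ng and Rutherford \cite{NR} showed that this is so for every knot with nonmaximal
Thurston--Bennequin invariant.
\end{remark}

\begin{remark}
As noted in \cite{SV}, the theorem also holds over $\Z[t,t^{-1}]$. One composes
the representation below with the map that sets $t=1$ and reduces modulo $2$.
\end{remark}

\section{The $m(10_{161})$}
\label{sec:knot}

The knot $L$ is given in \cite[Section 2]{SV} as the plat closure of the
ten-strand braid word
\begin{gather*}
4,5\mid 2,3,4,5,6,7,8,9\mid 1\mid 1\mid 4,5,6,7,8,9\mid\\
2,3,4,5,6,7\mid 5,6,7\mid 3,4\mid 4\mid 1,2\mid 6,7,8,
\end{gather*}
where the letter $k$ interchanges the $k$th and $(k+1)$st positions from the top;
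see Figure~\ref{fig:plat}. The algebra $\Alg$ is the free unital $\Z/2$-algebra
on the crossings $x_1,\dots,x_{35}$, numbered from the left, and the right cusps
$x_{36},\dots,x_{40}$, numbered from the top.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.27cm,y=-0.38cm,font=\scriptsize]
\foreach \ltr [count=\cnt] in
 {4,5,2,3,4,5,6,7,8,9,1,1,4,5,6,7,8,9,2,3,4,5,6,7,5,6,7,3,4,4,1,2,6,7,8}{
  \foreach \lev in {1,...,10}{
    \pgfmathtruncatemacro{\nxt}{\lev+(\lev==\ltr)-(\lev==(\ltr+1))}
    \draw (\cnt-1,\lev) .. controls (\cnt-0.5,\lev) and (\cnt-0.5,\nxt)
      .. (\cnt,\nxt);
  }
}
\foreach \lev/\lu/\ld/\ru/\rd in
 {1/A/a/C/D,3/B/b/A/b,5/C/c/E/B,7/D/d/d/a,9/E/e/e/c}{
  \draw (0,\lev) .. controls (-0.7,\lev) and (-0.7,\lev+0.5) .. (-1.4,\lev+0.5)
    .. controls (-0.7,\lev+0.5) and (-0.7,\lev+1) .. (0,\lev+1);
  \draw (35,\lev) .. controls (35.7,\lev) and (35.7,\lev+0.5) .. (36.4,\lev+0.5)
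    .. controls (35.7,\lev+0.5) and (35.7,\lev+1) .. (35,\lev+1);
  \node[left] at (-1.4,\lev+0.5) {$\lu,\ld$};
  \node[right] at (36.4,\lev+0.5) {$\ru,\rd$};
}
\foreach \cnt/\ltr in {11/1,12/1,13/4,19/2,27/7,28/3,29/4,30/4,33/6}{
  \fill (\cnt-0.5,\ltr+0.5) circle (1.8pt);
}
\end{tikzpicture}
\caption{The front of $L$. Each cusp is labeled by its upper and lower strands.
The dots mark the crossings that will act nontrivially.}
\label{fig:plat}
\end{figure}

A \emph{strand} is an arc of the front running from a left cusp to a right cusp
without turning at crossings. We name the strands $A,a,B,b,C,c,D,d,E,e$ in their
top-to-bottom order at the left. The bars above divide the word into runs, in
each of which a single strand descends across others. Table~\ref{tab:plat} lists
the runs. By its last line, the right cusps join the pairs
\begin{equation}\label{eqn:cusps}
(C,D),\quad (A,b),\quad (E,B),\quad (d,a),\quad (e,c).
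\end{equation}

\begin{table}[htbp]
\[
\begin{array}{l|c|l|c}
\text{crossings}&\text{descending}&\text{crosses, in turn}&\text{order afterwards}\\
\hline
x_1,x_2             & b & C,c             & A\,a\,B\,C\,c\,b\,D\,d\,E\,e\\
x_3,\dots,x_{10}    & a & B,C,c,b,D,d,E,e & A\,B\,C\,c\,b\,D\,d\,E\,e\,a\\
x_{11}              & A & B               & B\,A\,C\,c\,b\,D\,d\,E\,e\,a\\
x_{12}              & B & A               & A\,B\,C\,c\,b\,D\,d\,E\,e\,a\\
x_{13},\dots,x_{18} & c & b,D,d,E,e,a     & A\,B\,C\,b\,D\,d\,E\,e\,a\,c\\
x_{19},\dots,x_{24} & B & C,b,D,d,E,e     & A\,C\,b\,D\,d\,E\,e\,B\,a\,c\\
x_{25},x_{26},x_{27}& d & E,e,B           & A\,C\,b\,D\,E\,e\,B\,d\,a\,c\\
x_{28},x_{29}       & b & D,E             & A\,C\,D\,E\,b\,e\,B\,d\,a\,c\\
x_{30}              & E & b               & A\,C\,D\,b\,E\,e\,B\,d\,a\,c\\
x_{31},x_{32}       & A & C,D             & C\,D\,A\,b\,E\,e\,B\,d\,a\,c\\
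x_{33},x_{34},x_{35}& e & B,d,a           & C\,D\,A\,b\,E\,B\,d\,a\,e\,c
\end{array}
\]
\caption{The braid word in terms of strands.}
\label{tab:plat}
\end{table}

We recall the differential for a plat \cite[Section 2.3]{Ng}. A \emph{disk} for a
generator $x$ is a region bounded by two paths in the front which start at the
same left cusp, run to the right, and first meet again at $x$. A path may change
strands at a crossing only if the region covers just one quadrant there, and such
a crossing is a \emph{corner}. The \emph{word} of the disk is the product of the
corners on the upper path from right to left, followed by those on the lower path
from left to right. Then $\partial x$ is the sum of the words of the disks for
$x$, plus $1$ if $x$ is a right cusp, and $\partial$ extends to $\Alg$ by the
Leibniz rule.

\section{The Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first explain how to evaluate $\eps\circ\partial$ for a unital homomorphism
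$\eps\colon\Alg\to R$ of $\Z/2$-algebras. Take a vertical line that lies between
the left and right cusps and misses the crossings. A \emph{half-disk} and its
word are defined as for a disk, except that the two paths stop at distinct points
of this line. For strands $i$ and $j$, let $[ij]\in R$ be the image under $\eps$
of the sum of the words of the half-disks whose upper path ends on $i$ and whose
lower path ends on $j$. In particular, $[ij]=0$ unless $i$ is above $j$. We
regard the $[ij]$ as the entries of a matrix that changes as the line moves to
the right.

\begin{proposition}\label{pro:sweep}
The entries $[ij]$ have the following properties.
\begin{enumerate}
\item[(a)] To the left of $x_1$ we have $[Aa]=[Bb]=[Cc]=[Dd]=[Ee]=1$, and all
other entries are zero.
\item[(b)] Suppose that $i$ descends across $j$ at the crossing $x$, and that
$[ij]=0$ just to the left of $x$. Then $\eps(\partial x)=0$, and the only changes
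as the line passes $x$ are
\[
[ik]\mapsto[ik]+\eps(x)\,[jk],\qquad
[kj]\mapsto[kj]+[ki]\,\eps(x)\qquad(k\neq i,j).
\]
\item[(c)] If $x$ is a right cusp with upper strand $i$ and lower strand $j$,
then $\eps(\partial x)=1+[ij]$, the entry being taken to the right of $x_{35}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is immediate. In (b) and (c), the disks for $x$ correspond to the
half-disks ending on $i$ and $j$ just to the left of $x$, which gives the values
of $\eps(\partial x)$.

Just to the right of the crossing in (b), no half-disk ends on both $i$ and $j$,
since its paths would meet at $x$. So $[ij]$ and $[ji]$ are zero on both sides.
Every half-disk on the left that does not end on both $i$ and $j$ extends to the
right by following its strands. It has a second extension, with a corner at $x$,
in exactly two cases. If its upper path ends on $j$, that path may turn down onto
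$i$, which multiplies the word by $x$ on the left. If its lower path ends on $i$,
that path may turn up onto $j$, which multiplies the word by $x$ on the right.
These extensions account for the two added terms.
\end{proof}

Next we choose the operators. Let $\HH$ be the $\Z/2$-vector space with basis
$\{h_n\}_{n\in\Z}$. For $p\in\{0,1\}$, define $s_p,t_p\in\operatorname{End}(\HH)$
by
\[
s_ph_n=h_{2n+p},\qquad t_ph_{2n+p}=h_n,\qquad t_ph_{2n+1-p}=0,
\]
and define $u,v\in\operatorname{End}(\HH)$ by
\[
uh_n=h_{n+1}+h_{2n+2},\qquad vh_n=h_{n-1}.
\]

\begin{lemma}\label{lem:operators}
These operators satisfy
\begin{gather}
t_0s_0=t_1s_1=1,\qquad t_0s_1=t_1s_0=0,\qquad s_0t_0+s_1t_1=1,
\label{eqn:leavitt}\\
1+uv=s_0,\qquad 1+vu=s_1,\qquad vs_1=s_0.
\label{eqn:clasp}
\end{gather}
\end{lemma}

\begin{proof}
The relations \eqref{eqn:leavitt} express the splitting of the basis into even
and odd indices. For \eqref{eqn:clasp}, we have $uvh_n=h_n+h_{2n}$,
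$vuh_n=h_n+h_{2n+1}$ and $vs_1h_n=h_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define a unital homomorphism $\eps\colon\Alg\to\operatorname{End}(\HH)$ by
\begin{gather*}
x_{11},x_{27}\mapsto t_0,\qquad x_{13},x_{33}\mapsto t_1,\qquad
x_{12}\mapsto s_0,\qquad x_{19},x_{28}\mapsto s_1,\\
x_{29}\mapsto u,\qquad x_{30}\mapsto v,
\end{gather*}
with all other generators sent to zero. Start from Proposition~\ref{pro:sweep}(a)
and move the line to the right. As long as the hypothesis of (b) holds, only
these nine crossings can change an entry. Table~\ref{tab:sweep} records every
entry to which a term is added, simplified by Lemma~\ref{lem:operators}.

\begin{table}[htbp]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l|l}
x & i,j & \eps(x) & \text{new entries in row } i & \text{new entries in column } j\\
\hline
x_{11} & A,B & t_0 & [Ab]=t_0 & \\
\hline
x_{12} & B,A & s_0 & [Ba]=s_0 & \\
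       &     &     & [Bb]=1+s_0t_0=s_1t_1 & \\
\hline
x_{13} & c,b & t_1 & & [Cb]=t_1\\
\hline
x_{19} & B,C & s_1 & [Bc]=s_1 & \\
       &     &     & [Bb]=s_1t_1+s_1t_1=0 & \\
\hline
x_{27} & d,B & t_0 & [da]=t_0s_0=\mathbf{1} & [DB]=t_0\\
       &     &     & [dc]=t_0s_1=0 & \\
\hline
x_{28} & b,D & s_1 & [bd]=s_1    & [AD]=t_0s_1=0\\
       &     &     & [bB]=s_1t_0 & [CD]=t_1s_1=\mathbf{1}\\
\hline
x_{29} & b,E & u   & [be]=u & [AE]=t_0u\\
       &     &     &        & [CE]=t_1u\\
\hline
x_{30} & E,b & v   & [Ed]=vs_1=s_0       & [Ab]=t_0(1+uv)=\mathbf{1}\\
       &     &     & [EB]=vs_1t_0=s_0t_0 & [Cb]=t_1(1+uv)=0\\
       &     &     & [Ee]=1+vu=s_1       & \\
\hline
x_{33} & e,B & t_1 & [ea]=t_1s_0=0          & [EB]=s_0t_0+s_1t_1=\mathbf{1}\\
       &     &     & [ec]=t_1s_1=\mathbf{1} & [bB]=s_1t_0+ut_1
\end{array}
\]
\caption{The pass across the diagram. At $x$, strand $i$ descends across strand
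$j$. The values needed at the right cusps are in bold.}
\label{tab:sweep}
\end{table}

The hypothesis of (b) holds at each crossing in turn. Indeed, among the pairs
$(i,j)$ in Table~\ref{tab:plat} with $i$ descending across $j$, only three have
an entry $[ij]$ that appears in (a) or in Table~\ref{tab:sweep}. These are $[Bb]$
at $x_{20}$, $[AD]$ at $x_{32}$ and $[ea]$ at $x_{35}$, and they were last
computed, with value zero, at $x_{19}$, $x_{28}$ and $x_{33}$ respectively. Hence
$\eps(\partial x)=0$ for every crossing $x$. At the end of the pass,
\[
[CD]=[Ab]=[EB]=[da]=[ec]=1,
\]
so \eqref{eqn:cusps} and (c) give $\eps(\partial x)=0$ for every right cusp too.

By the Leibniz rule, $\eps$ vanishes on the image of $\partial$, and therefore on
the two-sided ideal that this image generates. Since $\eps(1)\neq0$, the ideal
does not contain $1$. Thus the characteristic algebra is nonzero, and the cycle
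$1$ represents a nonzero class in contact homology.
\end{proof}

\begin{remark}
Table~\ref{tab:sweep} also shows where the infinite dimension comes from. Through
$x_{28}$ it uses only \eqref{eqn:leavitt}. It would make sense there with a plane
attached to each of $B,b$ and a line to every other strand, the $s_p$ and $t_p$
being coordinate inclusions and projections. But the right cusps join $b$ to $A$
and $B$ to $E$, so the plane must be identified with the line. The clasp
$x_{29},x_{30}$ makes this identification through \eqref{eqn:clasp}.
\end{remark}

\begin{remark}
The full differential in \cite[Appendix A]{SV} provides an independent check,
which the proof does not need. After the thirty-one generators killed by $\eps$
are set to zero, the only nonzero expressions left there are
\begin{align*}
\partial x_{20}&=1+x_{12}x_{11}+x_{19}x_{13}, & \partial x_{32}&=x_{11}x_{28},\\
\partial x_{35}&=x_{33}x_{12}, & \partial x_{36}&=1+x_{13}x_{28},\\
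\partial x_{37}&=1+x_{11}(1+x_{29}x_{30}), & \partial x_{39}&=1+x_{27}x_{12},\\
\partial x_{38}&=1+(1+x_{30}x_{29})x_{33}+x_{30}x_{28}x_{27}, &
\partial x_{40}&=1+x_{33}x_{19}.
\end{align*}
By Lemma~\ref{lem:operators}, $\eps$ sends each of them to zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch} Yu.~Chekanov, \emph{Differential algebra of Legendrian links},
Invent. Math. \textbf{150} (2002), 441--483.

\bibitem{CN} W.~Chongchitmate and L.~Ng, \emph{An atlas of Legendrian knots},
Exp. Math. \textbf{22} (2013), 26--37; arXiv:1010.3997.

\bibitem{El} Ya.~Eliashberg, \emph{Invariants in contact topology}, Proceedings
of the International Congress of Mathematicians (Berlin, 1998), Doc. Math.,
Extra Vol.~II, 327--338.

\bibitem{EH} J.~B. Etnyre and K.~Honda, \emph{Cabling and transverse simplicity},
Ann. of Math. \textbf{162} (2005), 1305--1333.

\bibitem{HR} M.~B. Henry and D.~Rutherford, \emph{Equivalence classes of
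augmentations and Morse complex sequences of Legendrian knots}, Algebr. Geom.
Topol. \textbf{15} (2015), 3323--3353; arXiv:1407.7003.

\bibitem{LL} N.~S. Larsen and X.~Li, \emph{The $2$-adic ring $C^*$-algebra of the
integers and its representations}, J. Funct. Anal. \textbf{262} (2012),
1392--1426.

\bibitem{Le} W.~G. Leavitt, \emph{The module type of a ring}, Trans. Amer. Math.
Soc. \textbf{103} (1962), 113--130.

\bibitem{Ng} L.~Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42}
(2003), 55--82; arXiv:math/0011265.

\bibitem{NR} L.~Ng and D.~Rutherford, \emph{Satellites of Legendrian knots and
representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol.
\textbf{13} (2013), 3047--3097; arXiv:1206.2259.

\bibitem{SV} C.~Shonkwiler and D.~S. Vela-Vick, \emph{Legendrian contact homology
and nondestabilizability}, J. Symplectic Geom. \textbf{9} (2011), 33--44;
arXiv:0910.3914.

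\bibitem{Si1} S.~Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol.
\textbf{4} (2011), 73--104; arXiv:1004.4929.

\bibitem{Si2} S.~Sivek, \emph{The contact homology of Legendrian knots with
maximal Thurston--Bennequin invariant}, J. Symplectic Geom. \textbf{11} (2013),
167--178; arXiv:1012.5038.

\end{thebibliography}

\end{document}
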